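# Elliptic blowup equations for 6d SCFTs at arbitrary flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** The elliptic blowup equations of a rank one 6d (1,0) SCFT are usually divided into unity equations, at integral gauge flux, and vanishing equations, at fractional gauge flux. The twelve theories with an unpaired half-hypermultiplet are believed to have only the second kind. We show that the type is instead governed by an integer $\kappa$, quadratic in the gauge and flavor fluxes. For every rank one theory with a non-symplectic gauge algebra we prove, for all string numbers, that the blowup sum vanishes if $\kappa<0$, is proportional to the partition function if $\kappa=0$, and is fixed by finitely many coefficients if $\kappa>0$. This gives new unity equations at fractional flux, with prefactors in closed form. Eleven of the twelve half-hypermultiplet theories have such equations. For exceptional gauge algebras, for $\mathfrak{su}(N)$ on a $-2$ curve and for $\mathfrak{so}(N)$ on a $-4$ curve, we determine all blowup equations.

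## 1 Introduction

The BPS strings of a 6d (1,0) SCFT are counted by their elliptic genera. For exceptional gauge algebras and spinor matter a worldsheet gauge theory is rarely available, and much of what is known comes from blowup equations. These originate in the work of Nakajima and Yoshioka [2]. They were extended to refined topological strings in [3] and put in elliptic form in [4].

Gu, Haghighat, Klemm, Sun and Wang [1] proposed elliptic blowup equations for all theories in the atomic classification. In their list an equation is of unity type exactly when the gauge flux is integral. Twelve rank one theories, their class C, admit no integral flux, and are therefore said to have only vanishing equations; see also [7]. The flavor fluxes of the vanishing equations were selected in [1] by testing the leading order in the string number.

Later proposals cover general 5d and 6d theories [5], twisted compactifications [6], little strings [7] and Wilson operators [8]. The prefactors were recently related to higher-form symmetries [11]. Closest to our question is Wang's proposal [9] that at arbitrary flux the blowup sum is a combination of Wilson loops, which is studied further for 5d theories in [10].

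In this paper we treat every flux allowed by the checkerboard condition, for all rank one theories whose gauge algebra is non-trivial and is not $\mathfrak{su}(2)$ or $\mathfrak{sp}(N)$.

- Theorem 3 is a blowup formula for arbitrary flux, proved to all orders.
- Theorem 4 gives new unity equations. In particular every class C theory except $E_7$ on a $-7$ curve has one.
- Theorem 5 lists all blowup equations of the exceptional theories and of two infinite families.

We characterise the elliptic genera by their residues in the gauge fugacities. The idea goes back to Zamolodchikov [12], and our relation is an elliptic version, for general gauge algebra, of the $\mathfrak{su}(N)$ residue formula of Sysoeva and Bykov [13]. We prove that it has a unique solution $Z$, and our theorems concern this series. Where [1] has unity equations, $Z$ is their only solution with the standard poles. For class C, taking the residue relation to describe the strings is a physical input.

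Section 2 fixes the setting. Readers interested only in the equations can go to Section 3.1 and its two tables. The rest of Section 3 contains the general proofs, and Section 4 treats the individual gauge algebras. The series $Z$ is constructed in Appendix A.

## 2 Rank one theories

### 2.1 Anomalies and fluxes

Consider a theory on a $-n$ curve with gauge algebra $G$, roots $\Delta$, Weyl group $W$, dual Coxeter number $h$, and coroot and coweight lattices $Q^\vee\subset P^\vee$. Short coroots have norm 2, and $\ell_\alpha=\alpha^\vee\!\cdot\alpha^\vee/2$. Since $G$ is not symplectic, its rank is at least two and every root takes the value 1 on $Q^\vee$.

The full hypermultiplets have representations $R_a$, indices $I_a=2\,\mathrm{ind}\,R_a$ and masses $\mu_a$. The masses lie in the subspace free of ABJ anomalies, which is a restriction only for $\mathfrak{su}(N)$. Bold letters denote pairs of a gauge and a flavor vector, such as $\mathbf m=(m,\mu)$ and $\boldsymbol\lambda=(\lambda,f)$. We put
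$$\langle\boldsymbol\lambda,\mathbf m\rangle=\sum_aI_af_a\mu_a-n\,\lambda\cdot m,\qquad M=h+6-3n .$$

The weights $w$ of the half-hypermultiplets are linear forms in $\mathbf m$ and come in opposite pairs. A *polarisation* $H$ is a choice of one weight from each pair. For a gauge vector $x$, the anomaly cancellation conditions [1, §2.1.1] read
$$\sum_{w\in H}(w\cdot x)(w\cdot\mathbf a)=2M\,x\cdot a,\tag{2.1}$$
$$t(x,\mathbf a,\mathbf b,\mathbf c):=\Big(\sum_{w\in H}-\sum_{w\in\Delta}\Big)(w\cdot x)(w\cdot\mathbf a)(w\cdot\mathbf b)(w\cdot\mathbf c)=(x\cdot a)\langle\mathbf b,\mathbf c\rangle+(x\cdot b)\langle\mathbf a,\mathbf c\rangle+(x\cdot c)\langle\mathbf a,\mathbf b\rangle .\tag{2.2}$$

A *flux* is a pair $\boldsymbol\lambda$ with $\lambda\in P^\vee$ and $p_w:=w\cdot\boldsymbol\lambda\in\mathbb Z+\frac12$ for all matter weights. Its *class* is obtained by shifting $\lambda$ by $Q^\vee$. A flux defines the polarisation
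$$H(\boldsymbol\lambda)=\{w:\ p_w\in\tfrac12+2\mathbb Z\}.$$

For any two roots there is a flux with $\lambda$ orthogonal to both. Outside class C we take $\lambda=0$ and a unity flux of [1]. For $\mathfrak{so}(11)$, $\mathfrak{so}(12)$, $\mathfrak{so}(13)$ and $\mathfrak{su}(6)_*$ we take the coweight $e_i$, with $i$ an index occurring in neither root. For $E_7$, the $\mathbf{56}$ contains singlets of $A_2$ and of $A_1\times A_1$. It follows that no massless matter weight lies in the span of two roots.

### 2.2 Elliptic genera

Write $\theta=\theta_1/\eta$, $\mathbf e[z]=\exp(2\pi iz)$ and $\epsilon_+=(\epsilon_1+\epsilon_2)/2$. We take $1,\tau,\epsilon_1,\epsilon_2$ linearly independent over $\mathbb Q$, and $\mu$ generic.

A function $g(m)$ has *level* $k$ if it is invariant under $W$ and $Q^\vee$ and satisfies
$$g(m+\tau\beta)=\mathbf e[-k\,\beta\cdot(m+\tau\beta/2)]\,g(m),\qquad\beta\in Q^\vee .$$
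A holomorphic function of negative level is zero, and one of level zero is constant. The $d$-string elliptic genus has level $-nd$.

For a root $\alpha$, let $k_w=w\cdot\alpha^\vee$ and let $\mathbf m^\perp$ be the projection of $\mathbf m$ to $\alpha\cdot m=0$. Take $H=H(\boldsymbol\lambda)$ with $\alpha\cdot\lambda=0$, and define
$$B_{a,b}(z)=\prod_{i=1}^a\prod_{j=1}^b\theta\Big(z+\big(i-\tfrac{a+1}2\big)\epsilon_1+\big(j-\tfrac{b+1}2\big)\epsilon_2\Big),$$
$$\rho_{\alpha,r,s}=\frac{\prod_{w\in H,\,k_w>0}B_{k_wr,k_ws}(w\cdot\mathbf m^\perp)}{\prod'_{\gamma\in\Delta,\,k_\gamma>0}B_{k_\gamma r,k_\gamma s}(\gamma\cdot m^\perp+\epsilon_+)} .$$
The prime omits the single factor $\theta(0)$. Lemma 2 will show that $\rho$ does not depend on the flux chosen.

We call $Y=\sum_{d\ge0}\mathfrak q^dY_d(m)$ *admissible of level $\kappa$* if three conditions hold. Each $Y_d$ is meromorphic of level $\kappa-nd$. Its poles are simple and lie on the walls $\alpha\cdot m=r\epsilon_1+s\epsilon_2$, $r,s\ge1$, and their lattice translates. On these walls,
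$$\lim\ \theta(r\epsilon_1+s\epsilon_2-\alpha\cdot m)\,Y(m)=\mathfrak q^{\ell_\alpha rs}\rho_{\alpha,r,s}\,Y(m-r\epsilon_1\alpha^\vee).\tag{2.3}$$
Let $\mathcal W_\kappa$ be the space of such series. By (2.3), the first non-zero coefficient of an admissible series is holomorphic. Hence $\mathcal W_\kappa=0$ for $\kappa<0$.

**Proposition 1.** *Every holomorphic function of level $\kappa-nd$ is the first coefficient, at order $\mathfrak q^d$, of an element of $\mathcal W_\kappa$. In particular $\mathcal W_0$ is spanned by a single series $Z=\sum_d\mathfrak q^d\,\mathbb E_d$ with $\mathbb E_0=1$. The $\mathbb E_d$ extend to entire functions of $\mu$.*

The proof is in Appendix A.

We need a more symmetric form of (2.3). For a finite sum of formal exponentials put $\Theta[\sum n_ie^{z_i}]=\prod\theta(z_i)^{n_i}$. For $H=H(\boldsymbol\lambda)$ put
$$\chi(\mathbf m)=\frac{\sum_{w\in H}e^{w\cdot\mathbf m}-\sum_{\alpha\in\Delta}e^{\alpha\cdot m+\epsilon_+}}{4\sinh(\epsilon_1/2)\sinh(\epsilon_2/2)} .$$
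For $\lambda_1,\lambda_2\in Q^\vee$ and $\mathbf m=\mathbf x+\epsilon_1\lambda_1+\epsilon_2\lambda_2$, define
$$K(\mathbf x;\lambda_1,\lambda_2)=\Theta\big[-\chi(\mathbf m)+\chi(\mathbf x+\epsilon_1\lambda_1)+\chi(\mathbf x+\epsilon_2\lambda_2)-\chi(\mathbf x)\big],$$
$$F_Y(\mathbf x;\lambda_1,\lambda_2)=\mathfrak q^{-\lambda_1\cdot\lambda_2}K(\mathbf x;\lambda_1,\lambda_2)\,Y(m).$$
Each weight or root contributes to $K$ a rectangle of $|(w\cdot\lambda_1)(w\cdot\lambda_2)|$ theta functions.

**Lemma 2.** *(a) $K$ is independent of the flux defining $H$. Hence $F_Y$ is invariant when $W$ acts on its three arguments simultaneously.*

*(b) Let $Y_d$ have level $\kappa-nd$, with poles only where some $\alpha\cdot m\in\mathbb Z\epsilon_1+\mathbb Z\epsilon_2+\mathbb Z+\mathbb Z\tau$. Then $Y$ is admissible if and only if, for all $\alpha,\lambda_1,\lambda_2$, the series $F_Y$ is regular at generic points of $\alpha\cdot x=0$ and is unchanged there under $\lambda_1\to s_\alpha\lambda_1$.*

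By (a), it is then also unchanged there under $\lambda_2\to s_\alpha\lambda_2$.

*Proof.* (a) Replacing $w$ by $-w$ multiplies $K$ by $(-1)^{(w\cdot\lambda_1)(w\cdot\lambda_2)}$. If two fluxes differ by $\mathbf b$, their polarisations differ at the weights with $w\cdot\mathbf b$ odd. The total sign is therefore $(-1)^{t(\lambda_1,\lambda_1,\lambda_2,\mathbf b)}$, since the roots contribute to $t$ in equal pairs. By (2.2) the exponent is
$$-n\big[\lambda_1^2\,(\lambda_2\cdot b)+2(\lambda_1\cdot\lambda_2)(\lambda_1\cdot b)\big],$$
which is even.

(b) Put $r=\alpha\cdot\lambda_1$ and $s=\alpha\cdot\lambda_2$. All integer pairs occur, and every possible polar hyperplane is a lattice translate of some $\alpha\cdot m=r\epsilon_1+s\epsilon_2$.

The product $K$ contains $\theta(-\alpha\cdot x)$ once if $r,s>0$, and $\theta(\alpha\cdot x)$ once if $r,s<0$. No other factor vanishes on $\alpha\cdot x=0$. So regularity of $F_Y$ is the condition on the poles.

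Choose $H$ invariant under $s_\alpha$. On $\alpha\cdot x=0$ we have $\chi(\mathbf x+\epsilon_1\lambda_1)=\chi(\mathbf x+\epsilon_1s_\alpha\lambda_1)$. Thus $K(\lambda_1)/K(s_\alpha\lambda_1)$ has character $\chi(\mathbf m-r\epsilon_1\alpha^\vee)-\chi(\mathbf m)$. For $r,s>0$, pairing $w$ with $s_\alpha w$ turns this ratio into $\theta(-\alpha\cdot x)/\rho_{\alpha,r,s}$. Invariance is then exactly (2.3).

The other cases with $rs\neq0$ follow by replacing $\alpha$ by $-\alpha$ or $\lambda_1$ by $s_\alpha\lambda_1$. For $rs=0$ invariance follows from (a). ∎

## 3 Elliptic blowup equations

### 3.1 Equations for arbitrary flux

A prime means that $(\epsilon_1,\epsilon_2)$ is replaced by $(\epsilon_1,\epsilon_2-\epsilon_1)$, and a double prime that it is replaced by $(\epsilon_1-\epsilon_2,\epsilon_2)$. For $p\in\mathbb Z+\frac12$ let
$$T(z;p)=\prod_{i,j\ge0,\ i+j\le|p|-3/2}\theta\Big(z+\operatorname{sgn}(p)\big((i+\tfrac12)\epsilon_1+(j+\tfrac12)\epsilon_2\big)\Big).$$
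The one-loop factor is
$$A^H_\lambda(\mathbf m)=\frac{\prod_{w\in H}T(w\cdot\mathbf m;p_w)}{\prod_{\alpha\in\Delta}T(\alpha\cdot m+\epsilon_+;\alpha\cdot\lambda-\frac12)}=\Theta\big[\chi(\mathbf m)-\chi'(\mathbf m+\epsilon_1\boldsymbol\lambda)-\chi''(\mathbf m+\epsilon_2\boldsymbol\lambda)\big].$$
We write $A_\lambda$ for the choice $H=H(\boldsymbol\lambda)$, and set
$$\kappa(\boldsymbol\lambda)=\tfrac12\langle\boldsymbol\lambda,\boldsymbol\lambda\rangle-\tfrac M4,\qquad u_\lambda=\langle\boldsymbol\lambda,\mathbf m\rangle+\big(2\kappa(\boldsymbol\lambda)+h+2-n\big)\epsilon_+ .\tag{3.1}$$

Let $\vartheta$ be an entire function with
$$\vartheta(u+n)=(-1)^n\vartheta(u),\qquad\vartheta(u+n\tau)=(-1)^n\mathbf e[-u-n\tau/2]\,\vartheta(u).$$
The $n$ functions $\theta_i^{[a]}(n\tau,u)$ of [1] form a basis of this space.

Fix a flux class. Let $\delta$ be the minimum of $\lambda^2/2$ in it, and let $\kappa$ be the value of $\kappa(\boldsymbol\lambda)$ at the minimum. The *blowup sum* is
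$$\widehat Z=\sum_{\lambda,d',d''}\mathfrak q^{\lambda^2/2-\delta+d'+d''}\,\vartheta(u_\lambda-nd'\epsilon_1-nd''\epsilon_2)\,A_\lambda(\mathbf m)\,\mathbb E'_{d'}(\mathbf m+\epsilon_1\boldsymbol\lambda)\,\mathbb E''_{d''}(\mathbf m+\epsilon_2\boldsymbol\lambda).\tag{3.2}$$
Up to a constant and the sign of $\mathfrak q$, this generates the left-hand sides of the equations in [1, §3.1]. Its leading coefficient is the finite sum
$$\Lambda=\sum_{\lambda^2=2\delta}\vartheta(u_\lambda)A_\lambda .\tag{3.3}$$

**Theorem 3.** *For every flux class, $\kappa$ is an integer and $\widehat Z\in\mathcal W_\kappa$. Consequently:*

1. *If $\kappa<0$, then $\widehat Z=0$.*
2. *If $\kappa=0$, then $\Lambda$ is independent of $m$ and $\widehat Z=\Lambda Z$.*
3. *If $\kappa>0$, then $\widehat Z$ is determined by its coefficients through order $\lfloor\kappa/n\rfloor$, and it vanishes if they do.*

Since the dimension of $\mathcal W_\kappa$ is finite, the last case is a six-dimensional counterpart of the proposal in [9].

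We say that a class gives a *vanishing equation* if $\widehat Z=0$ for all $\vartheta$. It gives a *unity equation* if $\widehat Z/Z$ is independent of $m$ for all $\vartheta$ and is non-zero for some. A class with $\kappa>0$ and $\Lambda\ne0$ gives neither, because a non-zero function of positive level is not constant.

To state the new equations, put
$$\mu_a^\pm=\mu_a\pm\epsilon_+,\qquad\Xi(z)=\theta(z)\theta(z+\epsilon_1)\theta(z+\epsilon_2),\qquad u=\sum_aI_af_a\mu_a-n\sigma+(h+2-n)\epsilon_+ ,$$
with $\sigma$ as in Table 1. For $\mathfrak{su}(N)$ with gauge flux $\omega_j$, we write the flux of a fundamental hypermultiplet as $f_a=k_a-\frac12+\frac jN$ with $k_a\in\mathbb Z$.

**Theorem 4.** *Each class in Table 1 gives a unity equation $\widehat Z=\Lambda Z$. Hence all class C theories have unity equations, except $E_7$ with $n=7$, which has none.*

**Table 1.** Unity equations at fractional gauge flux.

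| Theory; gauge flux | Flavor flux | $\sigma$ | $\Lambda$ |
|---|---|---|---|
| $E_7$, $n\le6$; $\mathbf{56}$ | $(1,0,\dots,0)$ | $3\mu_1^+$ | $\vartheta(u)\,\Xi(4\mu_1^+)\prod_\nu\theta(\nu-\sigma-\epsilon_+)$ |
| $E_6$, $n\le5$; $\mathbf{27}$ | $(\frac76,\frac16,\dots,\frac16)$ | $2\mu_1^+$ | $\vartheta(u)\,\Xi(3\mu_1^+)\prod_{b>1}\theta(-\sigma-\mu_b^+)$ |
| $E_6$, $n\le4$; $\mathbf{27}$ | $(-\frac56,-\frac56,\frac16,\dots,\frac16)$ | $-2\mu_1^--2\mu_2^-$ | $\vartheta(u)\prod_{i=0}^3\theta(i\mu_1^-+(3-i)\mu_2^-)\prod_{b>2}\theta(-\sigma-\mu_b^+)$ |
| $\mathfrak{so}(N)$, $N\ge n+5$; vector | vectors $(\frac32,\frac12,\dots,\frac12)$, spinors $0$ | $\mu_1^+$ | $\vartheta(u)\,\Xi(2\mu_1^+)\prod_{b>1}\theta(-\sigma-\mu_b^+)$ |
| $\mathfrak{so}(2N)$, $n=4$, $N\ge6$; spinor | $N-2$ entries $-1$, the rest $0$ | | $4\frac{\partial\vartheta(0)}{\partial\theta(0)}\prod_{b\le c\le N-2}\theta(\mu_b^-+\mu_c^-)$ |
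| $\mathfrak{su}(N)$, $n=2$; $\omega_j$ | $j$ entries $k_c=-1$, $N-j$ entries $k_b=1$, the rest $0$ | $-\sum_c\mu_c^-$ | $\vartheta(u)\prod_{b,c}\theta(\mu_c^--\mu_b^+)$ |
| $\mathfrak{su}(N)$ or $\mathfrak{su}(6)_*$, $n=1$; $\omega_1$ | one entry $k_c=-1$, $N$ entries $k_b=1$, the rest $0$ | $-\mu_c^-$ | $\vartheta(u)\prod_b\theta(\mu_c^--\mu_b^+)$ |

In the first row $\nu$ runs over the masses of the other $6-n$ half-hypermultiplets, namely $\pm\mu_b$ and, for odd $n$, zero. In the fourth row $b$ runs over vectors. In the last row the two-index antisymmetric hypermultiplet, when present, has flux $\frac2N-\frac12$.

**Theorem 5.** *Table 2 lists all blowup equations for exceptional $G$, for $\mathfrak{su}(N\ge3)$ with $n=2$, and for $\mathfrak{so}(N)$ with $n=4$.*

**Table 2.** The classes $\overline{\mathbf{27}}$ of $E_6$ are obtained by $\boldsymbol\lambda\to-\boldsymbol\lambda$.

| Theory; gauge flux | $\kappa$ | Vanishing iff | Unity iff |
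|---|---|---|---|
| any; integral | $\frac12\sum I_a(f_a^2-\frac14)$ | never | $\kappa=0$ |
| $E_7$; $\mathbf{56}$ | $6\sum f_a^2-6$ | $\kappa<0$ | $\kappa=0$ |
| $E_6$; $\mathbf{27}$, $f_a=k_a+\frac16$ | $\sum(3k_a^2+k_a)-4$ | $\kappa<0$ | $\kappa=0$ |
| $\mathfrak{su}(N)$; $\omega_j$ | $\frac12(\sum k_a^2-N)$ | $\sum\lvert k_a\rvert<N$ | $\sum k_a^2=\sum\lvert k_a\rvert=N$ |
| $\mathfrak{so}(N)$; vector | $\sum(f_a^2-\frac14)-2$ | $\kappa<0$ | $\kappa=0$ |
| $\mathfrak{so}(2N)$; spinor | $\sum f_a^2-N+2$ | $\sum\lvert f_a\rvert<N-2$ | $\sum f_a^2=\sum\lvert f_a\rvert=N-2$ |

Two entries differ from the vanishing lists of [1]. For $E_6$, the flux $(-\frac56,\frac16,\dots,\frac16)$ gives a vanishing equation for all $n\le5$, whereas it was found there only for $n=5$. For $\mathfrak{so}(2N)$ with $n=4$, the highest coweight printed there as $[N-2,0,\dots,0]$ should be $[N-3,0,\dots,0]$.

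The first row of Table 2 consists of the unity equations of [1], and any one of them characterises $Z$. Suppose a second solution has the same levels and has poles on finitely many walls at each order. The first non-zero coefficient $D$ of the difference obeys
$$\vartheta(u_0)D=\vartheta(u_0-nd\epsilon_1)D'+\vartheta(u_0-nd\epsilon_2)D''.$$
A pole of $D$ of type $(r,s)$ then requires one of type $(r+s,s)$ or $(r,r+s)$. Taking $r+s$ maximal shows that $D$ is holomorphic. Its level is negative, so $D=0$.

### 3.2 Modularity

We first show that the coefficient $\widehat Z_d$ has level $\kappa-nd$. This is the index computation of [1, §3.2], carried out for arbitrary flux.

The product $T(z;p)$ has $N_p=\frac12(p^2-\frac14)$ factors, whose mean argument is $z+\frac23p\,\epsilon_+$. Write $A^H_\lambda=\prod\theta(z_i)^{n_i}$, and let $w_i$ be the weight or root in $z_i$. Terms odd under $\alpha\to-\alpha$ cancel, and (2.1), (2.2) give
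$$\begin{aligned}L_\beta(\mathbf m):=\sum_in_i(w_i\cdot\beta)z_i&=\tfrac12t(\beta,\mathbf m,\boldsymbol\lambda,\boldsymbol\lambda)-\tfrac M4\beta\cdot m+\tfrac{\epsilon_+}3\Big(t(\beta,\boldsymbol\lambda,\boldsymbol\lambda,\boldsymbol\lambda)+\big(2h-\tfrac M2\big)\beta\cdot\lambda\Big)\\&=\kappa(\boldsymbol\lambda)\,\beta\cdot m+(\beta\cdot\lambda)\,u_\lambda .\end{aligned}\tag{3.4}$$
In particular
$$\sum_in_i(w_i\cdot\beta)(w_i\cdot\gamma)=\kappa(\boldsymbol\lambda)\,\beta\cdot\gamma-n(\beta\cdot\lambda)(\gamma\cdot\lambda).$$
Choosing $\beta,\gamma\in Q^\vee$ with $\beta\cdot\gamma=1$ shows that $\kappa(\boldsymbol\lambda)\in\mathbb Z$. Choosing $\gamma=\beta$ gives $\sum n_i\,w_i\cdot\beta\equiv n\,\beta\cdot\lambda\pmod 2$. The roots account for $h\,\beta\cdot\lambda$ of this, so
$$\sum_{w\in H}N_{p_w}\,w\cdot\beta\equiv(n+h)\,\beta\cdot\lambda\pmod2 .\tag{3.5}$$

It follows that
$$A_\lambda(\mathbf m+\tau\beta+\gamma)=(-1)^{n\lambda\cdot(\beta+\gamma)}\,\mathbf e[-L_\beta(\mathbf m+\tau\beta/2)]\,A_\lambda(\mathbf m).$$
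Under the same shift, $\vartheta$ cancels the sign and the term $(\beta\cdot\lambda)u_\lambda$. It also cancels the factor $\mathbf e[n(d'\epsilon_1+d''\epsilon_2)\beta\cdot\lambda]$ coming from the elliptic genera. Each term of (3.2) therefore transforms with level
$$\kappa(\boldsymbol\lambda)-nd'-nd''=\kappa-nd .$$
The Weyl group permutes the terms, which proves the claim.

### 3.3 Cancellation of poles

To finish the proof of Theorem 3 we verify Lemma 2(b) for $\widehat Z$. Fix a root $\alpha$. Choose $\boldsymbol\lambda_*$ in the flux class with $\alpha\cdot\lambda_*=0$, and use $H=H(\boldsymbol\lambda_*)$. Substitute
$$\mathbf m=\mathbf x+\epsilon_1\lambda_1+\epsilon_2\lambda_2,\qquad\lambda=\lambda_*+\beta-\lambda_1-\lambda_2,\qquad\mathbf x_i=\mathbf x+\epsilon_i\boldsymbol\lambda_*,$$
where $\beta\in Q^\vee$ is the new summation variable. The two elliptic genera are now evaluated at
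$$\mathbf x_1+\epsilon_1\beta+(\epsilon_2-\epsilon_1)\lambda_2\qquad\text{and}\qquad\mathbf x_2+(\epsilon_1-\epsilon_2)\lambda_1+\epsilon_2\beta .$$

Adding up the characters gives
$$K(\mathbf x;\lambda_1,\lambda_2)\,A^H_\lambda(\mathbf m)=C\,A^H_{\lambda_*+\beta}(\mathbf x)\,K'(\mathbf x_1;\beta,\lambda_2)\,K''(\mathbf x_2;\lambda_1,\beta),\qquad C=\prod_{i=1,2}\frac{A^H_{\lambda_*-\lambda_i}(\mathbf x+\epsilon_i\lambda_i)}{A^H_{\lambda_*}(\mathbf x)} .$$
The factor $C$ is independent of $\beta$ and contains no $\theta(\pm\alpha\cdot x)$. On $\alpha\cdot x=0$ it is unchanged under $\lambda_1\to s_\alpha\lambda_1$. Also, by (3.5),
$$A_\lambda=(-1)^{(n+h)\lambda_*\cdot(\beta-\lambda_1-\lambda_2)}A^H_\lambda .$$

Let $F_D$ be the coefficient of $\mathfrak q^D$ in $F_Z$. We obtain
$$F_{\widehat Z}(\mathbf x;\lambda_1,\lambda_2)=C\sum_{\beta,D',D''}\pm\,\mathfrak q^{\,\hat D}\,A^H_{\lambda_*+\beta}(\mathbf x)\,\Phi(\beta,\lambda_1),\qquad\Phi=\vartheta(U)\,F'_{D'}(\mathbf x_1;\beta,\lambda_2)\,F''_{D''}(\mathbf x_2;\lambda_1,\beta),$$
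where
$$\hat D=\tfrac12(\lambda_*+\beta)^2-\lambda_*\cdot(\lambda_1+\lambda_2)+\tfrac12(\lambda_1^2+\lambda_2^2)-\delta+D'+D'',$$
$$-U/n=\lambda\cdot x+\epsilon_+(\lambda_*+\beta)^2+\epsilon_1(D'-\lambda_*\cdot\lambda_2)+\epsilon_2(D''-\lambda_*\cdot\lambda_1)+\tfrac12(\epsilon_1-\epsilon_2)(\lambda_2^2-\lambda_1^2)+\text{const}.$$
Each order in $\mathfrak q$ is a finite sum. Reflecting any one of $\beta,\lambda_1,\lambda_2$ by $s_\alpha$ preserves the sign, $\hat D$ and $U+n\lambda\cdot x$. By Lemma 2, $\Phi$ is regular on $\alpha\cdot x=0$ and is invariant there under each of the three reflections.

*Regularity.* If $\alpha\cdot\beta=0$, then $A^H_{\lambda_*+\beta}$ is regular on $\alpha\cdot x=0$. Otherwise it has a simple pole. Since $A^H_{\lambda_*+s_\alpha\beta}(\mathbf x)=A^H_{\lambda_*+\beta}(s_\alpha\mathbf x)$, the residues for $\beta$ and $s_\alpha\beta$ are opposite. Hence $F_{\widehat Z}$ is regular.

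*Invariance.* On $\alpha\cdot x=0$ such a pair contributes a multiple of $\Phi$, which is invariant, plus the residue times $\partial_\perp[\Phi(\beta,\lambda_1)-\Phi(s_\alpha\beta,\lambda_1)]$. Here $\partial_\perp$ is the normal derivative. It remains to show that
$$\partial_\perp\big[\Phi(\beta,\lambda_1)-\Phi(s_\alpha\beta,\lambda_1)-\Phi(\beta,s_\alpha\lambda_1)+\Phi(s_\alpha\beta,s_\alpha\lambda_1)\big]=0 .$$
Apply the Leibniz rule. The undifferentiated factors agree in all four terms, and each derivative drops out of the alternating sum:

- $\partial_\perp\vartheta(U)$ is linear in $\alpha\cdot(\beta-\lambda_1-\lambda_2)$.
- $\partial_\perp F'$ does not depend on $\lambda_1$.
- $\partial_\perp F''$ is odd under the simultaneous reflection of $\beta$ and $\lambda_1$, by Lemma 2(a).

Thus $\widehat Z\in\mathcal W_\kappa$, and the three consequences follow from Section 2.2. ∎

### 3.4 Large flux and the Higgsing tree

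The vanishing ranges in Table 2 include fluxes with arbitrarily large positive $\kappa$. We reach them by moving up the Higgsing tree.

Let $G$ be $\mathfrak{su}(N)$ with $n=2$ and fractional flux, or $\mathfrak{so}(2N)$ with $n=4$ and spinor flux. Put $N_*=N$ or $N-2$ respectively. For $\mathfrak{su}(N)$, the shift $(\lambda_i,f_a)\to(\lambda_i+c,f_a-c)$, and likewise that of $\mathbf m$, changes no weight. So in both cases we may take $\lambda_i\in\mathbb Z+\frac12$ and $f_a\in\mathbb Z$, with $f_a=k_a$ for $\mathfrak{su}(N)$. We denote the weights of the defining representation by $v$.

**Proposition 6.** *If $\sum_a|f_a|<N_*$, then $\widehat Z=0$.*

*Proof.* By Proposition 1 and Theorem 3, each $\widehat Z_d$ is entire in $\mu$ and has poles only on walls with $r,s\ge1$ and their translates. We may therefore specialise the masses.

*Step 1: Higgsing.* The theory with $N$ replaced by $N+1$ has two more hypermultiplets. Give them fluxes $0,1$ and masses
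$$\nu_0=-m_{N+1}+\epsilon_+,\qquad\nu_1=-m_{N+1}-\epsilon_+ .$$
In $\chi$, the weights $v+\nu_0$ and $-v-\nu_1$ cancel the roots $\pm(v-e_{N+1})$. Their values of $p$ are $p$ and $-p-1$, so $H(\boldsymbol\lambda)$ contains both or neither. In the second case, reversing both changes neither $K$ nor $A_\lambda$, because $N_p+N_{-p-1}=(p+\frac12)^2$ is then even.

The factors $\rho$ of the old roots therefore reduce to those of the smaller theory. For each new root, $\rho$ vanishes, because a corner of the rectangle $B_{r,s}$ belonging to $\nu_0$ or $\nu_1$ is $\theta(0)$. By uniqueness, $Z$ reduces to the $Z$ of the smaller theory.

In (3.2), the weights $e_{N+1}+\nu_0$ and $-e_{N+1}-\nu_1$ contribute
$$\pm\,T(\epsilon_+;\lambda_{N+1})\,T(\epsilon_+;-\lambda_{N+1}-1).$$
This vanishes unless $\lambda_{N+1}=-\frac12$. For that value the Higgsing conditions also hold for $Z'$ and $Z''$. The factor $A_\lambda$ reduces to that of the smaller theory, times $\pm\theta(2m_{N+1})$ in the orthogonal case. By (3.4), $u_\lambda$ is unchanged.

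So $\widehat Z$ reduces to a non-zero multiple of the smaller blowup sum. The number $\sum|f_a|-N_*$ is the same in the two theories.

*Step 2: splitting a flux.* Suppose a hypermultiplet has mass $\mu$ and flux $k\ge2$. Put $z_l=\mu+l\epsilon_1+(k-l)\epsilon_2$, and give $k-1$ hypermultiplets of flux 0 the masses $z_1,\dots,z_{k-1}$. These $k$ hypermultiplets enter $Z'$ with masses $z_1,\dots,z_k$ and $Z''$ with masses $z_0,\dots,z_{k-1}$.

The same masses arise from $k$ hypermultiplets of flux 1 and masses $z_l-\epsilon_1$, $1\le l\le k$. The two configurations also have the same total mass and total flux. In the polarisation $\{v+\mu_a\}$ they have equal $\chi'$ and $\chi''$. Their factors $A^H_\lambda$ therefore differ by a Weyl invariant factor independent of $\lambda$, and by (3.4) they have the same $u_\lambda$.

Passing to $H(\boldsymbol\lambda)$ costs the sign $(-1)^{\sum_w\binom{p_w+3/2}{3}}$. The two lists of fluxes have the same length and sum. Hence the two exponents differ by a sum over $v$ of an affine function of $v\cdot\lambda$, which is constant on the class.

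The two blowup sums are therefore proportional. A negative flux is split in the same way, with the signs of $\epsilon_{1,2}$ reversed in the masses.

*Step 3.* Apply Step 1 $\sum_a\max(|f_a|-1,0)$ times. This supplies enough hypermultiplets of flux 0 to split all large fluxes. When their masses are tuned as in Step 2, the enlarged blowup sum is proportional to one with all $|f_a|\le1$. That sum has $\kappa<0$, so it vanishes.

The tuning is compatible with Higgsing, since it only fixes the free parameters $m_{N+1},m_{N+2},\dots$. At the resulting point each root takes either a generic value or a multiple of $\epsilon_1-\epsilon_2$. The point lies on no wall with $r,s\ge1$, so the enlarged sum is regular there. Its value is zero, and it is also a non-zero multiple of $\widehat Z$. ∎

## 4 Examples

The values of $\kappa$ in both tables follow from (3.1). For integral flux, $\Lambda=\vartheta(u_0)A_0\neq0$. This gives the first row of Table 2 and settles $G_2$, $F_4$ and $E_8$. To prove Theorems 4 and 5 it remains to evaluate (3.3) in Table 1, and to show that it is non-zero outside the vanishing ranges of Table 2.

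For minuscule $\lambda$ the denominator of $A_\lambda$ is $\prod_{\alpha\cdot\lambda=-1}\theta(\alpha\cdot m)$. A weight with argument $z$ and $p=-\frac32,\frac32,\frac52$ contributes $\theta(z-\epsilon_+)$, $-\theta(z+\epsilon_+)$, $\Xi(z+\epsilon_+)$ respectively.

We isolate terms by specialising $m$. On the hyperplane
$$w\cdot\mathbf m+p\,\epsilon_1+\operatorname{sgn}(p)\,\epsilon_2/2=0,$$
only terms with $p_w\le p$ survive if $p>0$, and only terms with $p_w\ge p$ survive if $p<0$. We call this *imposing the bound*. No root vanishes on the subspaces used below, so (3.3) can be evaluated term by term.

The factor $\vartheta$ of a single surviving term is harmless. For $n\ge2$ we can choose $\vartheta$ non-zero at any given point. In the $n=1$ cases its argument depends non-trivially on the masses.

### 4.1 $\mathfrak{su}(N)$ theories

The minimal fluxes in the class of $\omega_j$ are labelled by subsets $J\subset\{1,\dots,N\}$ of size $j$. The weight $e_i+\mu_a$ has $p=k_a+\frac12$ for $i\in J$, and $p=k_a-\frac12$ otherwise. Let $K_\pm=\sum_a\max(\pm k_a,0)$. Up to a sign and a factor independent of $J$,
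$$A_J=\frac{\prod_{i\in J}\prod_{b=1}^{K_+}\theta(m_i+y_b^+)\ \prod_{l\notin J}\prod_{c=1}^{K_-}\theta(m_l+y_c^-)}{\prod_{i\in J,\,l\notin J}\theta(m_l-m_i)} .\tag{4.1}$$
The $y^\pm$ are distinct shifted masses. They equal $\mu^\pm$ when $k=\pm1$.

If $K_-\ge j$, set $m_c=-y_c^-$ for $c\le j$. Only $J=\{1,\dots,j\}$ survives, and its term is non-zero. For $n=2$ the ABJ condition is $K_+-K_-=N-2j$, so $K_-\ge j$ means $\sum|k_a|\ge N$. Together with Proposition 6 this gives the $\mathfrak{su}(N)$ row of Table 2.

For $K_-=j$, the second product in (4.1) cancels the denominator. The first gives the last two rows of Table 1. In the case $n=1$ the antisymmetric matter has $p=\pm\frac12$ and does not contribute.

### 4.2 $\mathfrak{so}(N)$ theories

*Vector flux.* Here $\lambda=\pm e_i$. Suppose a vector hypermultiplet has $|f_1|\ge\frac32$, where we may assume $f_1>0$. Imposing $p_w\le f_1-1$ for $w=-e_1+\mu_1$ leaves only $\lambda=e_1$, whose term is non-zero. For $n=4$ this covers all classes with $\kappa\ge0$.

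For $f_1=\frac32$ the condition is $m_1=\mu_1^+$. The $N-2$ weights $v+\mu_1$ with $v\perp e_1$ then cancel the denominator. The weights $e_1+\mu_a$ give the fourth row of Table 1.

*Spinor flux, $n=4$.* We may assume all $f_a\le0$. As in (4.1), the $\lambda$-dependent part of the numerator is
$$\pm\prod_c\prod_{v\cdot\lambda=-1/2}\theta(v\cdot m+y^-_c),$$
where $c$ takes $\sum|f_a|$ values. If there are at least $N-2$ of them, set $m_c=-y_c^-$ for $c\le N-2$. Two non-zero terms survive. Their arguments of $\vartheta$ differ by $4z$, where $z=m_{N-1}\pm m_N$ is generic. So $\Lambda\neq0$ for some $\vartheta$. With Proposition 6 this gives the last row of Table 2.

For the flux in Table 1 the two terms add up to
$$\frac{\vartheta(2z)-\vartheta(-2z)}{\theta(z)}\prod_{b\le c\le N-2}\theta(\mu_b^-+\mu_c^-).$$
This is independent of $z$ by Theorem 3, and $z\to0$ gives the stated value.

### 4.3 $E_6$ theories

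Fix a weight $\lambda_0$ of $\mathbf{27}$. The products $w\cdot\lambda_0$ are $\frac43,\frac13,-\frac23$, with multiplicities $1,16,10$. The condition $\kappa\ge0$ holds exactly when one of the following three cases occurs.

*Some $k_1\ge1$.* Let $w_1,w_2$ be the two $\mathfrak{so}(8)$ singlets in the $\mathbf{10}$, so that $w_1+w_2=-\lambda_0$. Using the first hypermultiplet, impose $w_i\cdot\lambda\le-\frac23$. Then $\lambda\cdot\lambda_0\ge\frac43$, so only $\lambda_0$ survives. Its term is non-zero, since each of its factors depends on a mass or on the free $\mathfrak{so}(8)$ fugacity $x$.

For $k_1=1$ we have $m=\frac32\mu_1^+\lambda_0+x$. The sixteen weights $\lambda_0-\alpha$ and the denominator combine to
$$\prod_{\alpha\cdot\lambda_0=1}\frac{\theta(\frac32\mu_1^+-\alpha\cdot x)}{\theta(\frac32\mu_1^++\alpha\cdot x)}=1,$$
because representations of $\mathfrak{so}(8)$ are real. The weights $\lambda_0+\mu_a$ give the second row of Table 1.

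*Some $k_1\le-2$.* Impose $\lambda_0\cdot\lambda\ge\frac43$. A single non-zero term survives.

*Two entries $k_1=k_2=-1$.* Write the weights of the $\mathbf{16}$ as $\frac14\lambda_0+\frac12(\pm,\pm,\pm,\pm,\pm)$, with an odd number of minus signs. Take $w_1,\dots,w_4$ with signs
$$(-++++),\quad(-----),\quad(+---+),\quad(++++-).$$
Their sum is $\lambda_0$. Impose $w_i\cdot\lambda\ge\frac13$, using the first hypermultiplet for $w_1,w_2$ and the second for $w_3,w_4$. Again only $\lambda_0$ survives.

In terms of the $\mathfrak{so}(10)$ fugacities $x_i$, the conditions are
$$\lambda_0\cdot m=-2\mu_1^--2\mu_2^-,\qquad x_1=\mu_1^--\mu_2^-,\qquad x_2+x_3+x_4=x_5=0 .$$
Let $c$ run over $2\mu_1^-+\mu_2^-$ and $\mu_1^-+2\mu_2^-$. The two hypermultiplets contribute $\prod_c\prod_{i=1}^5\theta(c+x_i)\theta(c-x_i)$. The denominator is the same product without $i=1$. The quotient is non-zero and gives the third row of Table 1.

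### 4.4 $E_7$ theories

Here $\kappa<0$ only for $f=0$. This is the only class for $n=7$, so that theory has no unity equation.

Otherwise we may assume $f_1\ge1$. Fix a weight $\lambda_0$ of $\mathbf{56}$. The weights with $w\cdot\lambda_0=-\frac12$ form a $\mathbf{27}$ of $E_6$. Its three $\mathfrak{so}(8)$ singlets satisfy $w_1+w_2+w_3=-\lambda_0$. Imposing $w_i\cdot\lambda\le-\frac12$ forces $\lambda\cdot\lambda_0\ge\frac32$. Only $\lambda_0$ survives, and its term is non-zero for the same reason as for $E_6$.

For $f_1=1$ we have $m=2\mu_1^+\lambda_0+x$, with $x$ an $\mathfrak{so}(8)$ fugacity. The 27 weights with $p=\frac32$ cancel the denominator:
$$\prod_{\alpha\cdot\lambda_0=1}\frac{\theta(2\mu_1^+-\alpha\cdot x)}{\theta(2\mu_1^++\alpha\cdot x)}=1 .$$
The weight $\lambda_0+\mu_1$ gives $\Xi(4\mu_1^+)$. Each remaining half-hypermultiplet gives one factor, from its weight $-\lambda_0+\nu$. This is the first row of Table 1, and it completes the proofs of Theorems 4 and 5. ∎

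For example, the class C theory with $n=5$ has three half-hypermultiplets and one mass $\mu$. It satisfies the five unity equations
$$\widehat Z=-\vartheta(-3\mu)\,\theta(3\mu+4\epsilon_+)\,\Xi(4\mu+4\epsilon_+)\,Z .$$

## 5 Conclusions and outlook

The type of an elliptic blowup equation is not decided by the integrality of the gauge flux. Flavor flux can raise the level (3.1) to zero, and this produces unity equations in all half-hypermultiplet theories that have a mass parameter.

Three questions remain open.

- We have not completed the classification for $\mathfrak{su}(N)$ and $\mathfrak{su}(6)_*$ with $n=1$, or for $\mathfrak{so}(N)$ with $n\le3$. Some vanishing equations proposed in [1] for these theories have $\kappa\ge0$. Theorem 3 reduces each of them to finitely many orders.
- Symplectic algebras need a separate treatment, because the walls of their long roots have four components.
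- We expect $\mathcal W_\kappa$ to be the space of Wilson surface partition functions of [8], but we have not proved this.

It would also be interesting to look for unity equations at fractional flux in higher rank and twisted theories.

## A Construction of the elliptic genera

We prove Proposition 1. Suppose $Y_0,\dots,Y_{d-1}$ are admissible to that order. We must find $Y_d$ with the residues prescribed by (2.3). We solve this problem locally outside codimension three, and then globally.

### A.1 Translated walls

For $x_0=\tau\xi+\xi'$, with $\xi,\xi'$ real, put
$$\widetilde Y_d(v)=\mathbf e[(\kappa-nd)\,\xi\cdot(v+\tau\xi/2)]\,Y_d(x_0+v),\qquad\theta_w(z)=a_w\,\mathbf e[(w\cdot\xi)z]\,\theta(z+w\cdot x_0).$$
Choose the constants $a_w$ so that $\theta_w$ depends only on $w\cdot x_0$ modulo $\mathbb Z+\tau\mathbb Z$, and equals $\theta$ for the zero class.

Suppose $\alpha\cdot x_0\in\mathbb Z+\tau\mathbb Z$. Quasi-periodicity shows that $\widetilde Y$ is invariant under $s_\alpha$. We claim that on $\alpha\cdot v=r\epsilon_1+s\epsilon_2$ the prescribed residue takes the form (2.3) for $\widetilde Y$, with $\theta$ replaced by $\theta_w$ and with an extra factor $c_\alpha^{rs}$. Here $c_\alpha$ is a non-zero constant.

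Subtracting a lattice vector from $x_0$ only rescales $\widetilde Y$ and $\mathfrak q$, so we may assume $\alpha\cdot x_0=0$. Replacing $\theta(z+w\cdot x_0)$ by $\theta_w(z)$ multiplies $\rho$ by the $rs$-th power of a constant and by
$$\mathbf e\big[\tfrac{rs}2\,t(\xi,\alpha^\vee,\alpha^\vee,\mathbf v^\perp)\big]=\mathbf e[-n\ell_\alpha rs\,\xi\cdot v].$$
This matches the difference in level between $Y_d$ and $Y_{d-\ell_\alpha rs}$, which proves the claim.

For $\beta,\gamma\in Q^\vee$ orthogonal to $\alpha$, the same computation gives
$$\rho(m+\tau\beta+\gamma)=\mathbf e[n\ell_\alpha rs\,\beta\cdot(m+\tau\beta/2)]\,\rho(m).$$
There is no sign, because $\frac12t(\beta,\beta,\alpha^\vee,\alpha^\vee)=-n\ell_\alpha\beta^2$ is even, and likewise for $\gamma$. So the residues are well defined on the abelian variety $\mathcal A=\mathfrak h/(Q^\vee+\tau Q^\vee)$, where $\mathfrak h$ is the Cartan subalgebra. They are Weyl covariant by Lemma 2(a).

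### A.2 Local solutions

Away from finitely many subvarieties of codimension two, the walls with $\ell_\alpha rs\le d$ are disjoint and the prescribed residues are holomorphic. Local solutions exist there trivially.

Fix one of these subvarieties. Let $R$ be the rank two system of roots whose values on it lie in $\mathbb Z\epsilon_1+\mathbb Z\epsilon_2+\mathbb Z+\mathbb Z\tau$. Write a generic point of it as $x_0+v_0+\epsilon_1\lambda_1+\epsilon_2\lambda_2$, where for all $\alpha\in R$
$$\alpha\cdot x_0\in\mathbb Z+\tau\mathbb Z,\qquad\alpha\cdot v_0=0,\qquad\alpha\cdot\lambda_i\in\mathbb Z .$$
The $\lambda_i$ are rational, but need not lie in $Q^\vee$. By Section 2.1 we can take $H$ invariant under $W_R$.

By covariance, $c_\alpha$ is constant on $W_R$-orbits. If $R$ is $B_2$ or $G_2$, then $G$ is $\mathfrak{so}(2N+1)$, $F_4$ or $G_2$, and $Q^\vee\to\mathrm{Hom}(\mathbb ZR,\mathbb Z)$ is onto. In that case we take $x_0$ in the lattice, so that all $c_\alpha=1$. In every case there is thus a $W_R$-invariant bilinear form $b$ with $\mathbf e[b(\alpha^\vee,\lambda_2)]=c_\alpha^{\alpha\cdot\lambda_2}$.

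For $\lambda$ in the orbit $O=W_R\lambda_1$, define $K_\lambda(x)$ like $K(\mathbf x;\lambda,\lambda_2)$, with two changes. Use $\theta_w$ in place of $\theta$. In the character of each weight or root, replace $(e^{\epsilon_1w\cdot\lambda}-1)(e^{\epsilon_2w\cdot\lambda_2}-1)$ by
$$\big(e^{\epsilon_1w\cdot\lambda}-e^{\epsilon_1\{w\cdot\lambda\}}\big)\big(e^{\epsilon_2w\cdot\lambda_2}-e^{\epsilon_2\{w\cdot\lambda_2\}}\big),$$
where braces denote fractional parts.

The fractional parts and the $\theta_w$ are $W_R$-invariant, so the computation in Lemma 2(b) applies unchanged. Near $v_0$, the function $K_\lambda$ is a unit times the product of the $\alpha\cdot x$ over those $\alpha\in R$ with $\alpha\cdot\lambda>0$ and $\alpha\cdot\lambda_2>0$. Here we use that no massless weight lies in the span of $R$, and we exclude finitely many subvarieties of codimension three.

Put
$$g_\lambda(x)=\mathbf e[-b(\lambda,\lambda_2)]\,K_\lambda(x)\,\widetilde Y_{d+(\lambda-\lambda_1)\cdot\lambda_2}(x+\epsilon_1\lambda+\epsilon_2\lambda_2).$$
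The residue relations say that these germs at $v_0$ are holomorphic and satisfy
$$g_\lambda\equiv g_{s_\alpha\lambda}\pmod{\alpha\cdot x}.\tag{A.1}$$
By induction they are given, and satisfy (A.1), on $O_<=\{\lambda:\lambda\cdot\lambda_2<\lambda_1\cdot\lambda_2\}$. Any extension to $O$ satisfying (A.1) provides $g_{\lambda_1}$, and hence a local $Y_d$.

Choose positive roots for which $\lambda_2$ is antidominant. Then $O_<$ is a lower set in the Bruhat order of $O$. We use the equivariant Schubert classes of Kostant and Kumar [14]. These are polynomial solutions $S^\nu$ of (A.1), one for each $\nu\in O$, with
$$S^\nu_\lambda=0\ \text{ unless }\lambda\ge\nu,\qquad S^\nu_\nu=\prod_{\alpha>0,\ s_\alpha\nu<\nu}\alpha\cdot x .$$
If $\nu\in O_<$ is minimal with $g_\nu\ne0$, then (A.1) shows that $S^\nu_\nu$ divides $g_\nu$. Subtract $(g_\nu/S^\nu_\nu)S^\nu$ and repeat. This writes $g$ on $O_<$ as a combination of the $S^\nu$ with holomorphic coefficients. The same combination is the required extension.

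### A.3 Global solution

Let $\mathcal L$ be the line bundle of level $\kappa-nd$ on $\mathcal A$. The local solutions exist outside a Weyl invariant analytic set $X$ of codimension at least three. Their differences are holomorphic and define a Weyl invariant class in $H^1(\mathcal A\setminus X,\mathcal L)$. Removing a set of codimension at least three does not change $H^1$ of a line bundle [15], so this group is $H^1(\mathcal A,\mathcal L)$.

An ample line bundle on an abelian variety has cohomology only in degree zero, and its inverse only in top degree [16, §16]. Since $\dim\mathcal A\ge2$, the group vanishes at non-zero level. At level zero it is the reflection representation of $W$, which has no invariants.

The class is therefore zero, and the local solutions can be corrected so that they glue. The result extends across $X$ by Hartogs' theorem, and averaging over $W$ gives $Y_d$.

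Finally let $\kappa=0$ and $d\ge1$. The functions of level $-nd$ with at most simple poles on the walls with $\ell_\alpha rs\le d$ form a finite-dimensional space independent of $\mu$. Taking residues is injective on this space. The prescribed residues are entire in $\mu$ by induction, so $\mathbb E_d$ is entire in $\mu$ as well. ∎
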